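# Stability and the logarithmic drag law in the Camassa–Holm closure for turbulent channel flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the logarithmic drag law of channel flow, previously an input to the Camassa–Holm closure, from a stability requirement on the mean profile. In the viscous Camassa–Holm equations a mean shear can drive streamwise rolls, and the known analytical profile is unstable throughout its fitted range. A logarithmic profile is stable to rolls below an exactly computable slope, at which it is neutral to rolls of every size. Among the stable profiles of an explicit class, the least drag obeys the Prandtl–von Kármán law to leading order, with $\kappa=\alpha/\sqrt3$, where $\alpha$ is the model's lengthscale in wall units. The upper envelope of these profiles is logarithmic with the same constant.

---

In a channel driven by a steady pressure gradient, turbulence carries momentum toward the walls and makes the mean velocity much blunter than the laminar parabola. A closure ought to predict both this profile and the drag that goes with it.

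We use wall units, in which the viscosity and the friction velocity equal one. The half-width $d$ is then the friction Reynolds number, and the channel is $0<z<2d$. If $\bar u$ is the average of the mean velocity $U(z)$, the flux Reynolds number is $R=d\bar u$ and the drag coefficient is $D=2/\bar u^2$. Measurements are usually summarized by the law of the wall, $U\simeq\kappa^{-1}\ln z+\text{const}$, and the Prandtl–von Kármán law, $\sqrt{2/D}\simeq\kappa^{-1}\ln d+\text{const}$, with $\kappa\simeq0.41$.

Chen, Foias, Holm, Olson, Titi and Wynne [1] identified $U$ with a steady solution of the viscous Camassa–Holm equations (VCHE). Their profile takes a drag law and a shape factor as inputs. It attracts parallel flows, and its envelopes are nearly logarithmic if a logarithmic drag law is supplied. Later work varied $\alpha$ near the wall [2,3], changed the boundary conditions [4], or rederived the model by averaging [5]. To our knowledge, none of it derives the logarithmic drag law of the channel.

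In this paper we obtain that law and the logarithmic envelope from the VCHE with constant $\alpha$. We follow Malkus's idea [6] that the mean flow lies at the margin of stability, and interpret it as least drag among stable profiles. For the Navier–Stokes operator his idea fails, because observed profiles are far from marginal [7,8]. The VCHE have an additional instability, driven by normal stresses. Its mechanism is known for second-order fluids [9] and for sheared turbulence [10], and excess streamwise vorticity has been seen in VCHE simulations [11]. The stability theories for $\alpha$-models that we know concern planar disturbances or elliptical flows [12]. Other routes to the logarithm, such as [13], postulate a hierarchy of eddies scaled on the wall distance. No such scaling is postulated here.

The Reynolds equation for the channel and the VCHE are
$$U'-\langle uw\rangle=1-z/d,\tag{1}$$
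$$\partial_t\mathbf v-\mathbf u\times(\nabla\times\mathbf v)+\nabla\pi=\Delta\mathbf v,\qquad \mathbf v=\mathbf u-\alpha^2\Delta\mathbf u+\nabla q,\tag{2}$$
with $\nabla\cdot\mathbf u=\nabla\cdot\mathbf v=0$. The harmonic function $q$ can be absorbed in $\pi$. Perturbations of $\mathbf u$ and $\mathbf v$ vanish at the walls, as in Marsden and Shkoller [14].

Call a $C^3$ profile *admissible* if it is even about $z=d$ and
$$U(0)=0,\qquad U'(0)=1,\qquad 0\le\alpha^2U'''\le U'\quad\text{on }(0,d).\tag{3}$$
Then $U'$ is convex and decreasing on $(0,d)$, the momentum $V=U-\alpha^2U''$ is nondecreasing there, and (1) gives $-\langle uw\rangle\ge0$. Any convex combination of the shears $E_p=\sinh p(d-z)/\sinh pd$, $0\le p\le1/\alpha$, is admissible. The profile of [1] is
$$U'=(1-\theta)E_{1/\alpha}+\theta(1-z/d),\qquad 0<\theta<1.\tag{4}$$

We linearize (2) about $U$. As in [6], a profile that is not itself a steady solution is regarded as held in place by its Reynolds stress. Consider rolls proportional to $e^{\sigma t}\cos ky$. Let the streamwise and wall-normal amplitudes be $(-g/\alpha,w)$ for $\mathbf u$ and $(-f/\alpha,m)$ for $\mathbf v$. Up to a gradient, the force in the cross-plane is wall-normal, with amplitude $(U'f-V'g)/\alpha$. Put
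$$L=k^2-\partial_z^2,\qquad S=\alpha V',\qquad P=\alpha U'''.$$
Eliminating the pressures gives
$$\begin{aligned}(\sigma+L)f&=Sw,&(1+\alpha^2L)g&=f,\\(\sigma+L)Lm&=k^2(SLg+Pf),&(1+\alpha^2L)Lw&=Lm,\end{aligned}\tag{5}$$
with $f=g=m=m'=w=w'=0$ at the walls. We call $U$ *stable* if (5) has no nonzero solution with $k>0$ and $\operatorname{Re}\sigma>0$.

For $U=(C/\alpha)\ln z$ over a single wall, in the limit $\alpha k\to0$, the wavenumber scales out. With $k=1$, system (5) becomes
$$(\sigma+L)f=\frac{Cw}{z},\qquad(\sigma+L)Lw=C\Big(\frac{Lf}{z}+\frac{2f}{z^3}\Big),\tag{6}$$
for $w\in H^2_0(0,\infty)$ and $f\in H^2\cap H^1_0(0,\infty)$. We prove three statements.

**(A)** *The steady solution (4) is unstable if $\alpha\le d/10$ and $\Lambda:=\alpha\theta d\ge17$.*

**(B)** *For $0<C<\sqrt3$, problem (6) has no nonzero solution with $\operatorname{Re}\sigma\ge0$. For $C=\sqrt3$ it has the steady solution $w=z^2K_0(z)$, $f=z^2K_1(z)/\sqrt3$, where $K_0,K_1$ are modified Bessel functions.*

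**(C)** *Fix $\alpha>0$ and $N\ge6$, and put $\kappa=\alpha/\sqrt3$. Let $\mathcal S_d$ be the set of stable admissible profiles for which the total variation of $zU'$ on $(0,d)$ is at most $N$ times its maximum. As $d\to\infty$ and $\eta\to\infty$,*
$$\sup_{U\in\mathcal S_d}\sqrt{2/D}\sim\frac{\ln d}{\kappa},\qquad\sup_{d\ge\eta}\ \sup_{U\in\mathcal S_d}U(\eta)\sim\frac{\ln\eta}{\kappa}.\tag{7}$$
*Every family $U\in\mathcal S_d$ with $\sqrt{2/D}\sim\kappa^{-1}\ln d$ obeys the law of the wall, in the sense that*
$$\int_1^d\Big|zU'(z)-\frac1\kappa\Big|\frac{dz}{z}=o(\ln d).\tag{8}$$

The variation condition only excludes oscillation. It holds whenever $zU'$ has at most $N/2$ local maxima. It also holds for (4), where $zU'$ is a sum of two unimodal functions.

We first derive a necessary condition for stability. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product, antilinear in its first argument, and let $[a,b]=\langle a',b'\rangle+k^2\langle a,b\rangle$. Put $G=L^{-1}$ and $J=(1+\alpha^2L)^{-1}$, with Dirichlet conditions. Let $A$ be the Stokes operator, that is, the self-adjoint operator in $(H^1_0,[\cdot,\cdot])$ with form $\|Lw\|^2$ on $H^2_0$. Then $w=(1+\alpha^2A)^{-1}m$, and (5) reads $w=T(\sigma)w$ with
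$$T(\sigma)=k^2(1+\alpha^2A)^{-1}(\sigma+A)^{-1}G\,(SLJ+P)(\sigma+L)^{-1}S.$$
This operator is compact on $L^2$, continuous for $\sigma\ge0$, and tends to zero as $\sigma\to+\infty$. At $\sigma=0$ it is
$$T=k^2\mathcal B\,(SJS+PGS),\qquad\mathcal B=B_0-B_{1/\alpha^2},\tag{9}$$
where $B_\beta=(\beta+A)^{-1}G$ inverts $L(\beta+L)$ with $w=w'=0$ at the walls.

Take $w$ even about $z=d$, so that $f$ is odd, and work on $(0,d)$. There $S,P\ge0$, and $G$ and $J$ have positive kernels. To see that $\mathcal B$ does too, place the wall at $z=a$. Let $b_\beta(a;z)$ be the even solution of $L(\beta+L)b=0$ with $b=0$, $b'=1$ at $a$. Explicitly,
$$b_\beta=\frac{h_k-h_\mu}{\mu\tanh\mu(d-a)-k\tanh k(d-a)},\qquad h_\mu=\frac{\cosh\mu(d-z)}{\cosh\mu(d-a)},$$
where $\mu^2=k^2+\beta$ and $b_0$ is the limit $\beta\to0$.

By Green's identity, the second $z$-derivative of the Green function at the wall is $b_\beta(a;z')$. Its derivative with respect to $a$ is therefore $-b_\beta(a;z)b_\beta(a;z')$. This is Hadamard's variational formula, and it gives
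$$B_\beta(z,z')=\int_0^{\min(z,z')}b_\beta(a;z)\,b_\beta(a;z')\,da.\tag{10}$$
The ratio $b_\beta/h_k$ increases from zero, and $\zeta=(b_0-b_\beta)/h_k$ satisfies
$$-(h_k^2\zeta')'=h_k^2\,(\text{const}+\beta b_\beta/h_k),\qquad\zeta(a)=\zeta'(a)=\zeta'(d)=0.$$
The right side must change sign once, from negative to positive, so $\zeta'>0$ inside the interval. Hence $b_0>b_\beta>0$, and $\mathcal B$ has a positive kernel.

Jentzsch's theorem states that a compact integral operator with positive kernel has its spectral radius $r$ as a simple eigenvalue, with a positive eigenfunction, and that all other eigenvalues are smaller in modulus. It applies to $T$ on $\{S>0\}$, which carries the nonzero spectrum.

Suppose $r(T)>1$ for some $k$. Since $r(T)\to0$ as $k\to0$, we can choose $k$ near $\inf\{k:r(T)>1\}$ so that one simple eigenvalue exceeds $1$ and the rest lie in the open unit disc. The Leray–Schauder index of $1-T(\sigma)$ is then $-1$ at $\sigma=0$ and $+1$ for large $\sigma$. So (5) has a solution with real $\sigma>0$. Thus **a stable admissible profile has $r(T)\le1$ for every $k$.**

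By positivity, dropping $P$ cannot increase $r$, so stability implies $k\|\mathcal B^{1/2}SJ^{1/2}\|\le1$. For $w\in H^3\cap H^2_0$, the function $Aw$ is the $[\cdot,\cdot]$-projection of $Lw$ onto $H^1_0$. The Cauchy–Schwarz inequality for $A+\alpha^2A^2$ then gives
$$k^2|\langle\chi,Sw\rangle|^2\le\big(\|\chi\|^2+\alpha^2[\chi,\chi]\big)\big(\|Lw\|^2+\alpha^2[Lw,Lw]\big)\tag{11}$$
for all such even $w$ and all odd $\chi\in H^1_0$.

To prove (A), put $x=1-z/d$ and $\epsilon=\alpha/d$, so that $S=\Lambda x/d$. Choose $k=2/d$, $w=(1-x^2)^2$ and $\chi=xw$. On $-1<x<1$ the integrals of $w^2,w_x^2,w_{xx}^2,w_{xxx}^2$ are $256/315$, $256/105$, $128/5$ and $384$. Also $\int\chi^2=256/3465$ and $\int\chi_x^2=11\int\chi^2$. Hence (11) requires
$$\tfrac{1024}{3465}\Lambda^2\le(1+15\epsilon^2)(58.2+861\epsilon^2).$$
For $\epsilon\le1/10$ this forces $\Lambda<17$, which proves (A).

In terms of the shape factor $c$ of [1], $\Lambda=6c(1-c)/D$ and $\epsilon=2c/(DR)$ to leading order. The fits there use $D=0.06R^{-1/4}$ and $0.728\le c\le0.77$. These give $\Lambda>110$ and $\epsilon<0.09$ for all $R\ge2000$. At fixed $c$, every drag law with $D\to0$ and $DR\to\infty$ also leads to instability.

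The instability at large $R$ persists if the wall stress is held fixed, as in [1]. The wall conditions are then $g=g'=w=w'=w''=0$, with $f=(1+\alpha^2L)g$ and $m=(1+\alpha^2L)w$. Measure lengths in units of $d$, and let $\rho$ be the distance to the nearer wall. Let $\epsilon\to0$ and $\Lambda\to\infty$ with $c$ and $\lambda=k^2\Lambda^2$ fixed. Then $|P|\lesssim\Lambda\epsilon^{-3}e^{-\rho/\epsilon}$, where $\lesssim$ omits a constant factor. At $\sigma=0$, for $\|w\|=1$,
$$Lg=\Lambda\big(J(xw)+\ell\big),\qquad(1+\epsilon^2L)\ell=0.$$
The function $Lg$ is orthogonal to the solutions of $Lh=0$. This gives $|\ell|\lesssim\epsilon^{-1}e^{-\rho/\epsilon}$, and hence $|f|\lesssim\Lambda(\rho+\epsilon)$. Unit vectors of $H^2_0$ are $O(\rho^{3/2})$, so $x\ell+Pf/\Lambda^2$ is $O(\epsilon^{1/2})$ in $H^{-2}$.

The inverse of $L^2(1+\epsilon^2L)$ is uniformly bounded from $H^{-2}$ to $H^2_0$ and converges strongly to the clamped inverse of $\partial_x^4$. By compactness, $T\to\lambda\partial_x^{-4}x^2$ in norm on $L^2$. The limit has nonnegative spectrum and a simple leading eigenvalue. Choose $\lambda$ so that this eigenvalue exceeds $1$ and the others are below $1$. The index argument again gives $\sigma>0$.

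We return to (5) and to wall units. Inequality (11) bounds every stable admissible profile. For $\alpha\le a\le d$, take $k=1/a$ and $w=\chi=\vartheta(z/a)$ on $(0,d)$, with $\vartheta$ a smooth bump supported in $(\frac12,1)$. Then $\int S\vartheta^2\lesssim1$. Since $\alpha U'=S+\alpha^3U'''$ and $U'\le1$, two integrations by parts give $\alpha\int U'\vartheta^2\lesssim1+\alpha^3/a$. As $U'$ decreases,
$$zU'\lesssim\frac1\alpha+\frac{\alpha^2}{z},\qquad U(z)\lesssim\alpha+\frac1\alpha\ln\frac z\alpha\qquad(\alpha\le z\le d),\tag{12}$$
with absolute constants. At fixed $\alpha$ this already excludes the Blasius law, without the variation condition.

We turn to (B), working on the half-line with $k=1$. The operator $H\psi=zL\psi+2\psi'$ satisfies
$$LH\psi=zL^2\psi,\qquad L(\psi/z)+2\psi/z^3=H\psi/z^2.\tag{13}$$
Let $B$ be the clamped inverse of $L^2$. Its kernel is (10) with $b=(z-a)e^{a-z}$, so it is positive. Apply (13) to $\psi=BF$ with $F\in C_c^\infty$. The result is $(z^{-1}+2Gz^{-3})B=Gz^{-2}Gz$, whose transpose is
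$$B\,(z^{-1}+2z^{-3}G)=z\,Gz^{-2}G.\tag{14}$$
The steady problem (6) is therefore the self-adjoint problem $Y=C^2Gz^{-2}GY$ for $Y=w/z$.

Bessel's recurrences give $L(zK_0)=K_1$ and $L(z^2K_1)=3zK_0$. Thus $zK_0$ is a positive eigenfunction of $Gz^{-2}G$ with eigenvalue $1/3$, which yields the neutral mode in (B). Also $L^2(z^2e^{-z})=8e^{-z}$. By Schur's test, a symmetric positive kernel with a positive $L^2$ eigenfunction has that eigenvalue as its norm. Hence
$$\|Gz^{-2}G\|=\tfrac13,\qquad\|Lf\|^2\ge3\|f/z\|^2,\qquad\|Lw\|^2\ge8\|w/z\|^2,\tag{15}$$
for $f\in H^2\cap H^1_0$ and $w\in H^2_0$.

Now suppose that (6) has a nonzero solution with $C^2<3$ and $\operatorname{Re}\sigma\ge0$. We show that $|\operatorname{Im}\sigma|$ can be neither small nor large.

Put $\psi=B(Lf/z)$, which lies in $H^3\cap H^2_0$. By (13), $H\psi=f$, so $h:=zL\psi=f-2\psi'$ lies in $H^2\cap H^1_0$. Test the second equation of (6) with $\psi$, and substitute $Cw/z=(\sigma+L)f$. This gives
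$$\mathsf a\sigma^2+\mathsf b\sigma+\mathsf p=0,\tag{16}$$
where
$$\mathsf a=\langle h,f\rangle,\qquad\mathsf b=[h+f,f],\qquad\mathsf p=\|Lf\|^2-C^2\|f/z\|^2>0.$$
In particular $\sigma\ne0$. Integration by parts gives $\operatorname{Re}[h,\psi']=-\frac12\|L\psi\|^2$ and
$$\operatorname{Re}\mathsf a=\|h\|^2-\|\psi\|^2+\|\psi'\|^2\ge0,$$
$$\operatorname{Re}\mathsf b=2[h,h]+\|\psi''\|^2-2\|\psi'\|^2-3\|\psi\|^2\ge2[h,h]-3[\psi,\psi].$$
The first inequality uses $\psi=Gz^{-1}h$ and (15).

Expand $\psi=\sum_{n\ge1}a_ne_n$ in the Laguerre functions $e_n=2n^{-1/2}ze^{-z}L^{(1)}_{n-1}(2z)$. They form an orthonormal basis of $L^2(dz/z)$ and an orthogonal basis of $H^1_0$, and
$$zLe_n=2ne_n,\qquad2ze_n'=\sqrt{n(n+1)}\,e_{n+1}-\sqrt{n(n-1)}\,e_{n-1}.$$
Since $\operatorname{Im}\mathsf a=2\operatorname{Im}\langle h,\psi'\rangle$, we obtain
$$\operatorname{Re}\mathsf b\ge\sum(16n^3-6n)|a_n|^2>0,\qquad|\operatorname{Im}\mathsf a|\le\sum(2n+1)^2|a_na_{n+1}|.$$
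Use $6|a_na_{n+1}|\le|a_n|^2+9|a_{n+1}|^2$. For $n=1$ we have $9\le10$, and for $n\ge2$ we have $(2n+1)^2+9(2n-1)^2\le16n^3-6n$. Therefore $6|\operatorname{Im}\mathsf a|\le\operatorname{Re}\mathsf b$. Dividing (16) by $\sigma$ and taking real parts gives $\operatorname{Re}\mathsf b\le|\operatorname{Im}\mathsf a||\operatorname{Im}\sigma|$. Hence $|\operatorname{Im}\sigma|\ge6$.

For such $\sigma$, use $\|f''\|^2+36\|f\|^2\ge12\|f'\|^2$ and a rescaling of (15):
$$\|(\sigma+L)f\|^2\ge\|f''\|^2+2\|f'\|^2+36\|f\|^2\ge\tfrac7{12}\|6f-f''\|^2\ge\tfrac{21}2\|f/z\|^2.$$
On the other hand, testing the second equation of (6) with $w$ gives $\|Lw\|^2\le C\|Hw/z\|\,\|f/z\|$. By Hardy's inequality,
$$\|Hw/z\|^2=\|Lw\|^2+2\|w'/z\|^2+2\|w/z\|^2\le9\|Lw\|^2.$$
With (15) this yields
$$\|(\sigma+L)f\|^2=C^2\|w/z\|^2\le\tfrac98C^4\|f/z\|^2<\tfrac{81}8\|f/z\|^2.$$
Since $81/8<21/2$, we have a contradiction, and (B) is proved.

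The upper bounds in (C) rest on the following claim. *Let $U_n$ be stable admissible profiles, and let $a_n\to\infty$ with $d_n/a_n\to\infty$. If $\alpha a_nU_n'(a_nz)\to C/z$ locally uniformly on $(0,\infty)$, then $C\le\sqrt3$.*

Take $k=1/a_n$ and rescale to $k=1$, so that $\alpha$ becomes $\alpha_n=\alpha/a_n\to0$. The nonnegative functions $P_n$ converge to $2C/z^3$ as distributions, and hence weakly as measures on compact sets. The functions $S_n$ are locally bounded and differ from the rescaled $\alpha U_n'$ by $\alpha_n^2P_n$. So $S_n\to C/z$ in $L^2_{\rm loc}$. Also $J_n\to1$ strongly. The kernels of $G_n$ and, by (10), of $\mathcal B_n$ converge locally uniformly to those of $G$ and $B$.

Suppose $C^2>3$. By (15), the compression of $Gz^{-2}G$ to a large compact interval $I\subset(0,\infty)$ has an eigenvalue $\lambda>C^{-2}$ with a positive continuous eigenfunction $Y$. Put $W=zY$ on $I$ and $W=0$ elsewhere. For any cutoff $\vartheta\in C_c(0,\infty)$ with $0\le\vartheta\le1$,
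$$T_nW\ge\mathcal B_n\vartheta\,(S_nJ_nS_n+P_nG_nS_n)W\longrightarrow C^2B\vartheta\,(z^{-1}+2z^{-3}G)Y$$
uniformly on $I$. As $\vartheta\uparrow1$, the limit increases to $C^2\lambda W$ on $I$ by (14), and uniformly so by Dini's theorem. Thus $T_nW\ge\lambda'W$ for some $\lambda'>1$ and all large $n$. Then $r(T_n)>1$, contradicting stability. This proves the claim.

By (12), $zU'$ and its total variation are bounded on $\bigcup_d\mathcal S_d$. Fix $\delta>0$, and consider the set of $t\in(0,\ln d)$ where $zU'>\kappa^{-1}+\delta$ at $z=e^t$. Its measure is bounded independently of $U$ and $d$. Otherwise, for each $n$, some profile would have $n$ such points, at least $2n$ apart and at least $n$ from both ends. Within distance $n$ of one of them, the variation of $zU'$ would be $O(1/n)$. A subsequence would then contradict the claim. It follows that
$$\int_1^\eta\big(zU'-\kappa^{-1}\big)_+\frac{dz}z\le\delta\ln\eta+\text{const}(\alpha,N,\delta),\qquad1\le\eta\le d.\tag{17}$$
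Since $\sqrt{2/D}=\bar u\le U(d)$ and $U(1)\le1$, this gives both upper bounds in (7). It also gives (8), because $\int_1^dU'\,dz\ge\bar u-1$.

For the lower bounds we superpose wall layers of all thicknesses. Fix $0<C<\sqrt3$, put $p_1=\min(1/\alpha,\alpha/2)$, and for $M\ge1$ define
$$\gamma(p)=C\max\Big\{0,\ \min\Big[1,\ \frac{\ln pd}{M},\ \frac{\ln(p_1/p)}{M}\Big]\Big\},$$
$$U'=\omega E_{1/\alpha}+\frac1\alpha\int_0^\infty\gamma(p)E_p\,dp.\tag{18}$$
Here $\omega=1-\alpha^{-1}\int\gamma>0$, so the profile is admissible. Since $d^{-1}\int_0^d(d-z)E_p\,dz=p^{-1}(\coth pd-1/pd)$,
$$\bar u\ge\frac C\alpha\big(\ln p_1d-2M-1\big).\tag{19}$$

To check the variation condition, write $E_p=e^{-pz}-e^{-pd}\sinh pz/\sinh pd$ under the integral in (18). Then $zU'$ is a sum of three terms:

- the unimodal function $\omega zE_{1/\alpha}$;
- $\alpha^{-1}\int_0^\infty\gamma(t/z)e^{-t}dt$, whose variation is at most $2C/\alpha$;
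- a monotone term whose variation is at most $C/\alpha$.

The last two have a nonnegative sum, which tends to $C/\alpha$ at $z=\sqrt d$ as $d\to\infty$. So for large $d$ the variation of $zU'$ is at most six times its maximum.

We now show that for some $M=M(C,\alpha)$ the profile (18) is stable for every $d$. Otherwise there is a sequence of nonzero solutions of (5) with $M\to\infty$ and $\operatorname{Re}\sigma\ge0$. Rescale each to $k=1$ and normalize $\|Lw\|=1$. From $0\le E_p\le e^{-pz}$ on $(0,d)$ we get the scale-invariant bounds
$$\rho|S|\le C,\qquad\rho^3|P|\le2C+2\alpha^2,$$
in which $\alpha$ keeps its original value.

Test the equation for $m$ with $m$, and use the Hardy–Rellich inequalities $\|f/\rho\|\le2\|f'\|$ and $\|m/\rho^2\|\le\frac43\|m''\|$. Since $\|Lg\|\le\|Lf\|\le\|Sw\|$ and $[w,w]\le[m,m]$, we find
$$1\le\|Lm\|\lesssim\|Lf\|\le\|Sw\|\lesssim1,\qquad|\sigma|\,[w,w]\lesssim1.$$
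Because $|w|\le\rho^{3/2}$ and $\|w\|\le1$, the regions $\rho<\delta$ and $\rho>1/\delta$ contribute only $O(\delta)$ to $\|Sw\|$. Fix $\delta$ small. Then $\|Sw\|$, restricted to $\delta<\rho<1/\delta$ near one wall, stays bounded below. We may take that wall to be $z=0$.

It follows that $w$ does not tend to zero there, and that $\sigma$ is bounded. On this region $\rho|S|\le\gamma(k)+O(1/M)$, where $k$ is the original wavenumber. So along a subsequence $\gamma(k)\to C_*\in(0,C]$. By the definition of $\gamma$, this forces $kd\to\infty$ and $k\alpha\to0$. Dominated convergence then gives $S\to C_*/z$ and $P\to2C_*/z^3$ locally uniformly.

Take weak limits in $H^2$. The two filter equations in (5) give $f=g$ and $L(w-m)=0$, so $w=m$. The limit is therefore a nonzero solution of (6) with $C_*<\sqrt3$ and $\operatorname{Re}\sigma\ge0$, which contradicts (B).

Hence (18) belongs to $\mathcal S_d$ for large $d$. Letting $d\to\infty$ in (19), and then $C\to\sqrt3$, gives the first lower bound in (7). The second follows on taking $d=\eta$. This completes the proof of (C).

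Once $\alpha$ is given, neither a drag law nor a shape factor enters (7). The measured $\kappa\simeq0.41$ corresponds to $\alpha\simeq0.71$ viscous lengths. We have not predicted this number or the additive constants, and we have fitted no data.

These are theorems about the VCHE, and the selection of least drag remains a closure hypothesis. The convexity in (3) holds for the profile of [1], but not for measured profiles in the viscous sublayer. We have considered only streamwise-independent perturbations. Requiring stability to all three-dimensional perturbations would preserve (A) and the upper bounds in (7). We have not shown that those bounds would still be attained.

---

[1] S. Chen, C. Foias, D. D. Holm, E. Olson, E. S. Titi and S. Wynne, arXiv:chao-dyn/9804026; see also Phys. Rev. Lett. **81** (1998), 5338.

[2] The same authors, Phys. Fluids **11** (1999), 2343; Physica D **133** (1999), 49.

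[3] D. Coutand and S. Shkoller, Commun. Pure Appl. Anal. **3** (2004), 1.

[4] D. D. Holm, V. Putkaradze, P. D. Weidman and B. A. Wingate, J. Stat. Phys. **113** (2003), 841; E. Fried and M. E. Gurtin, Theor. Comput. Fluid Dyn. **22** (2008), 433.

[5] C. Foias, J. Tian and B. Zhang, arXiv:1511.00989.

[6] W. V. R. Malkus, J. Fluid Mech. **1** (1956), 521. His extremal principle was maximal dissipation among marginally stable profiles.

[7] W. C. Reynolds and W. G. Tiederman, J. Fluid Mech. **27** (1967), 253.

[8] For recent modifications of the criterion, see V. K. Markeviciute and R. R. Kerswell, arXiv:2201.01540 and arXiv:2206.09681.

[9] H. Giesekus, Rheol. Acta **5** (1966), 239.

[10] T. Elperin, N. Kleeorin and I. Rogachevskii, arXiv:astro-ph/0301264; see also arXiv:0710.3862.

[11] K. A. Scott and F. S. Lien, J. Turbul. **11** (2010), arXiv:1004.1225.

[12] Y. Latushkin and S. Vasudevan, arXiv:1712.06085; B. R. Fabijonas and D. D. Holm, arXiv:nlin/0208027.

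[13] A. Porporato, arXiv:2612.13535, building on Townsend's attached eddies.

[14] J. E. Marsden and S. Shkoller, Phil. Trans. R. Soc. Lond. A **359** (2001), 1449.
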